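\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\mm}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\nb}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kp}{\mathbb{KP}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\hp}{\mathbb{HP}}
\newcommand{\op}{\mathbb{OP}}
\newcommand{\rr}{\bar r}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$\bigskip}

\begin{document}

\title{Optimal pinching for cylindrical estimates\\ of mean curvature flow in CROSSes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pipoli and Sinestrari proved cylindrical estimates for the mean curvature flow of hypersurfaces $\mm^m$ of $\cp^n$ and $\hp^n$, $n\geq4$, with $H>0$ and $|A|^2<H^2/(m-2)+4$. We determine the best additive constant in all these spaces, with no assumption on the sign of $H$. It is $4$ in $\cp^n$, but $4+12/(2n-1)$ in $\hp^n$. We also show that the best constant is $4$ in $\cp^3$ and $\hp^2$, and $8$ in the Cayley plane.
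\end{abstract}

\noindent{\bf MSC 2020 subject classification} 53E10, 53C35

\section{Introduction}

Let $\mm_t$, $0\le t<T$, be a maximal mean curvature flow of closed immersed hypersurfaces in a projective space $\kp^n$. Here $\mathbb K=\mathbb C$ or $\mathbb H$, or else $\mathbb K=\mathbb O$ and $n=2$, and the sectional curvatures range between $1$ and $4$. We write $m$ for the dimension of $\mm_t$, $\ld_1\le\dots\le\ld_m$ for its principal curvatures, $H$ for their sum and $A$ for the second fundamental form. We ask for which constants $b$ the inequality
\begin{equation}\label{pinch}
|A|^2<\frac{1}{m-2}H^2+b
\end{equation}
on $\mm_0$ forces the regions of large curvature to be either uniformly convex or close to a cylinder $\mathbb R\times\mathbb S^{m-1}$.

Estimates with this meaning, called cylindrical estimates, were introduced by Huisken and Sinestrari \cite{HS} for $2$-convex hypersurfaces of Euclidean space. In the unit sphere they hold under \eqref{pinch} with $b=4$, and this is optimal for $m\ge4$, see Nguyen \cite{N1} and Langford and Nguyen \cite{LN1}. Pipoli and Sinestrari \cite{PS2} obtained them in $\cp^n$ and $\hp^n$ for $n\geq4$, $H>0$ and $b=4$. Vogiatzi \cite{V} treated submanifolds of $\cp^n$ of higher codimension, with the same constant for hypersurfaces. The later results of Langford and Nguyen \cite{LN2}, applied to the preimage of $\mm_t$ under the Hopf fibration, give the estimates in $\cp^n$, $n\ge3$, and $\hp^n$, $n\geq2$, without mean convexity, again for $b=4$. Convergence theorems under stronger pinching can be found in \cite{H3,PS1,LX}.

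We show that the constant $4$ is in general not the right one. Set
\[
b_*=\begin{cases}
4&\text{in }\cp^n\ (n\geq3),\ \hp^2\text{ and }\hp^3,\\[1mm]
4+\dfrac{12}{2n-1}=4+\dfrac{24}{m-1}&\text{in }\hp^n\ (n\geq4),\\[2mm]
8&\text{in }\op^2.
\end{cases}
\]

\begin{Theorem}\label{main}
Let $\mm_0$ be a closed immersed hypersurface of one of these spaces which satisfies \eqref{pinch} with $b=b_*$. Then $T<\infty$, and for every $\eta>0$ there is $C_\eta$, depending only on $\eta$ and $\mm_0$, such that
\begin{equation}\label{cyl0}
|A|^2-\frac1{m-1}H^2\leq\eta H^2+C_\eta
\end{equation}
on $\mm_t$ for all $t<T$. In particular, if the normal is chosen at each point so that $H\geq0$, then
\begin{equation}\label{cyl}
|\ld_1|\leq\eta H\quad\Longrightarrow\quad(\ld_i-\ld_j)^2\leq(m+1)\eta H^2+(m-1)C_\eta\quad\forall\, i,j\geq2.
\end{equation}
If $\mm_0$ satisfies \eqref{pinch} with $b=4$, so does every $\mm_t$.
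\end{Theorem}

The new cases are those with $b_*>4$. The others are included because they require no additional work. The next result shows that $b_*$ cannot be increased, except possibly in $\hp^3$.

\begin{Theorem}\label{sharp}
Let $n\geq2$, $d=\dim_{\mathbb R}\mathbb K-1$ and
\[
b>\min\Big\{m-d,\ \frac{4(m+3d-4)}{m-1}\Big\}.
\]
Then there is a closed embedded hypersurface of $\kp^n$ with $H>0$, satisfying \eqref{pinch}, whose flow develops at time $T$ a singularity modelled on $\mathbb R^l\times\mathbb S^{m-l}$ with $l\geq2$. Hence \eqref{cyl0} and \eqref{cyl} fail for small $\eta$.
\end{Theorem}

The minimum above equals $b_*$ in every space of Theorem \ref{main} other than $\hp^3$. Thus we obtain the optimal constant in the whole range considered in \cite{PS2}, and also in $\cp^3$, $\hp^2$ and $\op^2$. Two spaces remain open. In $\hp^3$ we only prove that the best constant lies in $[4,32/5]$. In $\cp^2$ it is at most $2$, so the theorem of \cite{PS2} does not extend to that space.

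The derivative estimate of \cite{PS2} also holds under the weaker assumption.

\begin{Theorem}\label{gradient}
In the situation of Theorem \ref{main} we have $|\nb A|^2\leq C(|A|^4+1)$ for all $t<T$, with $C$ depending only on $\mm_0$.
\end{Theorem}

The proofs in \cite{PS2,LN2} start from the invariance of \eqref{pinch}. For $b>4$ we use instead inequalities which depend on time and on a tangent $2$-plane, and which deform \eqref{pinch} into uniform $2$-convexity at the points of large curvature. The quaternionic constant has the following origin. On a thin tube around a surface, the ambient curvature terms in the evolution equations depend on the normal direction. Diffusion along the small spherical fibres replaces their worst value by their average, and we construct a correction term which makes this averaging visible to the maximum principle.

The additional constant which the Codazzi equation yields in the lower bound for $|\nb A|^2$ was exploited in $\cp^n$ by Lei and Xu \cite{LX}. In Section 4 we prove the gradient estimate by the method of \cite{HS}, and we do so before the cylindrical estimate, as in \cite{N2}. The latter then follows from Simons' identity, which plays the same role as in \cite{H1,LN1} but is used here pointwise.

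\section{Preliminaries}

We put $d=\dim_{\mathbb R}\mathbb K-1$ and
\[
q=m-2,\qquad u=H/q,\qquad Q=|A|^2-qu^2,
\]
so that \eqref{pinch} reads $Q<b$. We work in orthonormal tangent frames $e_1,\dots,e_m$, and $e_0=\nu$ is a local unit normal. The flow has velocity $-H\nu$, and $\bar\nb_k\nu=h_{kl}e_l$. The functions to which we apply the maximum principle do not depend on the sign of $\nu$. The trace-free part of a symmetric tensor $X$ is $\mathring X$, and $\top$ denotes restriction to the tangent space.

For a unit vector $e$, let $\Pi_e$ be the orthogonal projection onto the $d$-dimensional complement of $e$ in the $\mathbb K$-line through $e$. The ambient curvature tensor is parallel and satisfies
\begin{equation}\label{jacobi}
\bar R(\cdot,e,\cdot,e)=\bar g-e\otimes e+3\Pi_e,
\end{equation}
see \cite[Chapter 3]{Be}. The Einstein constant is $\rr=m+3d$. We write $\Pi=\Pi_\nu$ and, for a unit tangent vector $e$,
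\[
\Theta_e=\Pi_e^\top+\tfrac12(e\otimes\Pi e+\Pi e\otimes e).
\]
This tensor has trace $d$. We define symmetric bilinear forms $\KK$ and $\Phi$ on symmetric tensors by
\[
\KK(X,Y)=X_{ij}Y_{jl}\bar R_{lkik}-X_{ij}Y_{lk}\bar R_{likj}=m\la\mathring X,\mathring Y\ra+3\Phi(X,Y).
\]
By \eqref{jacobi},
\begin{equation}\label{Phi1}
\Phi(X,e\otimes e)=\la X,\,d\,e\otimes e-\Theta_e\ra.
\end{equation}
If $X,Y$ are diagonal with entries $x_i,y_i$, then
\begin{equation}\label{Phi2}
\Phi(X,Y)=\sum_{i<j}\pi_{ij}(x_i-x_j)(y_i-y_j),\qquad\pi_{ij}=|\Pi_{e_i}e_j|^2\in[0,1].
\end{equation}
In particular $\Phi$ is positive semidefinite and $\Phi(g,\cdot)=0$.

Let $L=\nb_t-\Delta$, where $\nb_t$ is the usual time derivative for which $g$ is parallel, and let $\LL=L-2(|A|^2+\rr)$. In this notation the evolution equations of \cite{H2} are as follows.

\begin{Lemma}\label{evol}
For every symmetric tensor $X$ we have $\la LA,X\ra=(|A|^2+\rr)\la A,X\ra-2\KK(A,X)$. Consequently
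\[
Lu=(|A|^2+\rr)u,\qquad\LL u^2=-2|\nb u|^2,\qquad\LL|A|^2=-2|\nb A|^2-4\KK(A,A).
\]
\end{Lemma}

Let $E$ be the symmetrization of $\nb A$ and let $D_{kij}=\frac13(\bar R_{ikj0}+\bar R_{i0jk})$.

\begin{Lemma}\label{codazzi}
We have $\nb A=E-D$, $\sum_iE_{kii}=\nb_kH$ and
\[
|\nb A|^2=|E|^2+2d(m-d),\qquad|E|^2\geq\frac3{m+2}|\nb H|^2.
\]
Moreover $\nb_k\Pi_{ij}=h_{kl}D_{lij}$, and for every unit tangent vector $e$
\[
|D(\cdot,e,e)|\leq1,\qquad(L\Pi)(e,e)=2|A|^2\Pi(e,e)-2\la A^2,\Theta_e\ra.
\]
\end{Lemma}

\proof The first identity is the Codazzi equation. The tensor $D$ is orthogonal to the totally symmetric tensors, and it is trace-free by the Einstein condition. The lower bound for $|E|^2$ holds for every totally symmetric tensor with trace $\nb H$, see \cite{H1}. By \eqref{jacobi}, $D(\cdot,e,e)$ is the tangential part of $2\Pi_e\nu$. Its squared norm is $4s(1-s)\leq1$, where $s=|\Pi_e\nu|^2$.

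Now let $\mathcal R_{ij}=\bar R_{i0j0}=g_{ij}+3\Pi_{ij}$. Since $\bar R$ is parallel and $\bar\nb_t\nu=\nb H$, we have $\nb_k\mathcal R_{ij}=3h_{kl}D_{lij}$ and $\nb_t\mathcal R_{ij}=3\nb_lH\,D_{lij}$. Using
\[
\nb_kh_{kl}=\nb_lH,\qquad\nb_k\bar R_{ilj0}=h_{ki}\mathcal R_{lj}-h_{kl}\mathcal R_{ij}+h_{kr}\bar R_{iljr},
\]
we find
\[
L\mathcal R_{ij}=2|A|^2\mathcal R_{ij}-(A^2\mathcal R+\mathcal RA^2)_{ij}-2(A^2)_{lr}\bar R_{iljr}.
\]
Together with \eqref{jacobi}, this gives the formula for $L\Pi$. The same spatial computation applies to the unit sphere of a tangent space of $\kp^n$, with $A=g$. There it gives $\nb\Pi=D$ and $-\Delta\Pi=2m\Pi-2dg$. As $|\Pi|^2=d$ is constant, $|D|^2=-\la\Pi,\Delta\Pi\ra=2d(m-d)$. \cvd

From now on $P=e_1\otimes e_1+e_2\otimes e_2$ is the projection onto a tangent $2$-plane, and
\[
P^\perp=g-P,\qquad\sigma=\la A,P\ra,\qquad p=\la\Pi,P\ra\in[0,2],\qquad\Theta=\Theta_{e_1}+\Theta_{e_2}.
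\]
The tensor $B=A-uP^\perp$ is trace-free, and
\begin{equation}\label{QB}
\la B,P\ra=\sigma,\qquad Q=|B|^2-2u\sigma.
\end{equation}

\begin{Lemma}\label{quat}
If $\mathbb K=\mathbb H$, then
\[
\theta:=\Phi(P,P)=\la\Theta,P^\perp\ra\geq4-p,\qquad\Theta\leq2g,\qquad|P-2\Theta|^2\leq34.
\]
\end{Lemma}

\proof For $a=0,1,2$ let $N_a=\Pi_{e_a}+e_a\otimes e_a$. These projections are $\mathbb H$-linear, and $\la Me_a,e_a\ra=\frac14\tr(MN_a)$ for every $\mathbb H$-linear map $M$. Put $\kappa=\frac14\tr(N_1N_2)=\pi_{12}\le1$ and $\tau=\frac14\tr(N_0N_1N_2)$. Then $\la\Theta,P\ra=2\kappa+p$, and the first claim follows from \eqref{Phi1}.

If $J$ is one of the complex structures, then $JN_0$ is skew. So $\Pi_e$ annihilates $\Pi e=N_0e$ as well as $e$. The two summands of $\Theta_e$ therefore act on orthogonal subspaces. Each has operator norm at most $1$, which gives the second claim.

Finally, $\bar\Theta=\Pi_{e_1}+\Pi_{e_2}$ satisfies $|\bar\Theta|^2=6+4\kappa$, $|\bar\Theta\nu|^2=p+2\tau$ and $\bar\Theta(\nu,\nu)=p$. We have $\Theta=\bar\Theta^\top+S$ with $S=\frac12(P\Pi+\Pi P)$, and
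\[
|\bar\Theta^\top|^2=6+4\kappa-2(p+2\tau)+p^2,\qquad\la\bar\Theta^\top,S\ra=2\tau,\qquad|S|^2\leq|\Pi P|^2=p.
\]
Hence $|\Theta|^2\leq6+4\kappa+p^2-p$, and $|P-2\Theta|^2\leq26+8\kappa-4p(2-p)\leq34$. \cvd

\begin{Lemma}\label{kato}
If $q\geq13$, $0\leq\zeta\leq3/5$ and $\ep=1-\zeta$, then
\[
2\ep\big(|E|^2-q|\nb u|^2\big)-4\zeta\nb_ku\,\la\nb_kA,P\ra\geq(28.25-40\zeta)|\nb u|^2-8\zeta|\nb u|.
\]
\end{Lemma}

\proof By Lemma \ref{codazzi}, replacing $\nb A$ by $E$ changes the left side by at most $8\zeta|\nb u|$. Fix $k$, and set $U=\nb_ku$, $s=E_{k11}+E_{k22}$ and $I_k=E_{kkk}^2+3\sum_{i\neq k}E_{kii}^2$. Then $|E|^2\geq\sum_kI_k$, and by Cauchy--Schwarz
\[
I_k\geq\tfrac34s^2+\tfrac3q(qU-s)^2\quad(k\leq2),\qquad I_k\geq\tfrac32s^2+\tfrac3{q+2}(qU-s)^2\quad(k>2).
\]
In the second case $I_k-qU^2\geq\frac32s^2-6|sU|+20.8\,U^2$. Minimizing over $s$, we see that $2\ep(I_k-qU^2)-4\zeta Us$ is at least $U^2$ times, respectively,
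\[
q\Big(4\ep-\frac{8(1+2\ep)^2}{3(q+4)\ep}\Big),\qquad41.6\,\ep-\frac{4(1+2\ep)^2}{3\ep}.
\]
Both functions are concave in $\ep$, exceed $4.25$ at $\ep=2/5$, and exceed $28.25$ at $\ep=1$. \cvd

\section{Evolution of the pinching}

In this section and the next one, $\mm_0$ is as in Theorem \ref{main}. Note that $4\leq b_*\leq m-d$, so that
\[
\frac1q\leq a_*:=\frac1{m-b_*/2}<\frac3{m+2}.
\]
We can choose $b_0\in(0,b_*]$ such that $b_0<m-d$ and $Q<b_0$ on $\mm_0$.

\begin{Proposition}\label{iso}
Let $a(t),b(t)$ solve
\[
a'=4-(4m-2b)a,\quad b'=2(b+2d)(b-m+d),\qquad a(0)=1/q,\quad b(0)=b_0.
\]
Then $|A|^2<aH^2+b\leq a_*H^2+b_*$ on $\mm_t$, and $T<\infty$. If $b_0<4$, then $b<4$ and $a<1/q$ for $t>0$. In $\hp^n$, $n\geq4$, the choice $b_0=b_*$ gives $a<1/q$ for $t\geq1/52$.
\end{Proposition}

\proof The function $b$ decreases, so $a\leq a_*$, and $a<1/q$ for $t>0$ if $b_0<4$. Let $F=|A|^2-aH^2-b$. Lemmas \ref{evol} and \ref{codazzi} give
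\[
\LL F\leq2b(|A|^2+\rr)-4m|A|^2+(4-a')H^2-4d(m-d)-b'=(2b-4m)F,
\]
so $F$ stays negative. With $N=m+d$, $x=e^{2Nt}$ and $\varrho=(b_0+2d)/(m-d-b_0)$, the solution of the system is
\[
b=\frac{N\varrho}{x+\varrho}-2d,\qquad x(x+\varrho)\,a=\frac{1+\varrho}q+\frac{(x-1)(x+1+2\varrho)}N.
\]
Thus $a\to1/N<1/m$ and $b\to-2d$ as $t\to\infty$. Since $|A|^2\geq H^2/m$, this forces $T<\infty$.

For $t>0$, the inequality $a<1/q$ is equivalent to $(d+2)(x+1)>(m-d-4)\varrho$. In the last case of the statement we have $m\geq15$, and this condition becomes
\[
x>1+\frac{24(m+3)}{5(m^2-8m-17)}.
\]
The right side is at most $109/55<e^{9/13}$, whereas $x\geq e^{9/13}$ for $t\geq1/52$. \cvd

The main step of the paper is the following estimate.

\begin{Proposition}\label{twoconv}
There are $\mu_*,C>0$ such that $2u\sigma\geq\mu_*u^2-C$ for all $t<T$ and all tangent $2$-planes. In particular, with the sign convention $H\ge0$, the ratio $(\ld_1+\ld_2)/H$ has a positive lower bound where $H$ is large.
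\end{Proposition}

It suffices to prove this for $t$ close to $T$. If $a(T)<1/q$, it follows from Proposition \ref{iso} and \eqref{QB}. This settles all cases with $b_*=4$, where we can take $b_0<4$, and also $\hp^n$ when $T\geq1/52$.

In the two remaining cases we show that a suitable function $F$ of the point, the time and the plane $P$ stays negative. At a first zero of $F$, we extend $P$ by parallel transport along the geodesics through the point and in time. Then $\nb P=0$, $LP=0$ and $\LL F=LF\geq0$ at that point. So it is enough to prove that $\LL F<0$ there.

\subsection{Quaternionic projective spaces}

Here $d=3$, $m\geq15$ and $T<1/52$. We fix four parameters according to the size of $T$:
\[
\begin{array}{c|c|cccc}
\text{case}&\text{range of }T&j&\alpha&s_0&s_1\\\hline
1&(0,1/200]&1&0&311&418\\
2&(1/200,1/80]&4&1/4&267&375\\
3&(1/80,1/52)&4&1/2&229&332
\end{array}
\]
We let $\bar p=(2+2j)/(q+j)$, and we put $\chi_0=0$ if $j=1$ and $\chi_0=3.64$ if $j=4$. Since $q\ge13$,
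\begin{equation}\label{pbar}
12\Big(\bar p-\frac4{q+1}\Big)\leq\chi_0.
\end{equation}
On $[0,T]$ we define the following functions, of which $b$ replaces the one in Proposition \ref{iso}:
\begin{gather*}
\zeta=\frac{3t}{5T},\qquad\ep=1-\zeta,\qquad\omega=1+(1-2\alpha)\ep,\qquad\delta=\int_0^t(s_0-s_1\zeta),\\
b=b_*-\delta,\qquad K=2m\ep-18+15\omega-2b,\qquad\gamma=\frac3{5T}-15\omega\ep-\frac{24}j-1,\\
\chi=\frac{306\,\omega^2}\gamma+48\alpha^2\ep+\chi_0+240t-26\delta.
\end{gather*}
All the numerical facts we need about them are collected in one lemma.

\begin{Lemma}\label{numbers}
We have $\gamma>0$, $0\leq\delta\leq5/2$, $K\geq-5/2$, $K\bar p\leq20$ and
\begin{equation}\label{const}
\delta'+1+16\zeta<Kb+12(m-3)\ep.
\end{equation}
There is a smooth function $c_0$ on $[0,T]$ with $c_0(0)=c_0(T)=0$, $0\leq c_0\leq0.53$ and $c_0'\geq\chi$.
\end{Lemma}

\proof The first four bounds follow directly from the definitions, using $\delta'>29$ and $\delta(T)=(s_0-0.3s_1)T$, which give $3/2\leq b\leq40/7$.

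To prove \eqref{const}, put $K_0=K+2b\leq(2m+15)\ep$ and regard $m$ as a real variable. The derivative of the right side with respect to $m$ is
\[
2\ep b+12\ep-\frac{24(K_0-4b)}{(m-1)^2}>0,
\]
so we may assume $m=15$. The right side is then $R_0-R_1$, where
\[
R_0=\tfrac{40}7\big(K_0-\tfrac{80}7\big)+144\ep,\quad R_1=\delta\big(K_0-\tfrac{160}7+2\delta\big),\quad K_0=(45-30\alpha)\ep-3.
\]
We estimate $\delta\leq s_0t$ and maximize the resulting quadratic bound for $R_1$ over $\zeta$. This gives the following table, which implies \eqref{const}:
\[
\begin{array}{c|ccc}
\text{case}&R_0\geq&\delta\leq&R_1\leq\\\hline
1&318.6-402\zeta&2.6\zeta&6\\
2&275.8-359\zeta&5.6\zeta&7.3\\
3&232.9-316\zeta&7.4\zeta&2.1
\end{array}
\]

Next we show that the mean value $\bar\chi$ of $\chi$ on $[0,T]$ is negative. As $\omega$ is affine and $\gamma$ is concave in $\zeta$, the function $306\omega^2/\gamma$ is convex in $\zeta$. Call $y_0,y_1,y_2$ its values at $\zeta=0,\,0.3,\,0.6$. The trapezoidal rule gives $\bar\chi\leq I-I'$, where
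\[
I=\tfrac14(y_0+2y_1+y_2)+33.6\,\alpha^2+\chi_0,\qquad I'=(13s_0-2.6s_1-120)T.
\]
In each case $I-I'$ is convex in $T$, and in case 1 it tends to $0$ as $T\to0$. It is therefore enough to check the other endpoints. In the next table $y_i$ and $I$ are rounded up, and $I'$ is rounded down.
\[
\begin{array}{c|c|ccc|cc}
\text{case}&T&y_0&y_1&y_2&I&I'\\\hline
1&1/200&18.9&11.5&7.0&12.3&14.1\\
2&1/200&7.7&5.7&4.2&11.6&11.8\\
2&1/80&37.3&20.8&13.1&28.8&29.7\\
3&1/80&11.8&10.1&8.8&22.3&24.9\\
3&1/52&33.3&22.4&16.9&35.8&38.3
\end{array}
\]
Hence $\bar\chi<0$. Since $26\delta'>240$, the function $\chi$ decreases, and $\chi(0)-\chi(T)\leq37.3+7.2+65<110$. Thus $c_0=\int_0^t(\chi-\bar\chi)$ satisfies $0\leq c_0\leq110\,t(T-t)/T\leq0.53$. \cvd

The correction term mentioned in the introduction is $\beta(p-\bar p)$, where
\[
\beta(u,t)=\frac6j\big(1-z^{-j/q}\big),\qquad z=1+\frac q\rr\big(1-e^{-2\rr t}\big)u^2.
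\]
This function vanishes at $t=0$ and solves
\begin{equation}\label{betaeq}
\beta_t+(qu^2+\rr)\,u\beta_u=(12-2j\beta)u^2.
\end{equation}
The coefficient of $u^2$ in $z$ is at most $2qt$, and $\beta$ is concave in $z$. Direct differentiation then gives
\begin{equation}\label{betabd}
\begin{gathered}
0\leq\beta\leq\min\{6/j,\,12tu^2\},\qquad0\leq u\beta_u\leq\min\{2\beta,\,12/q\},\\
|\beta_u|\leq6\sqrt{2t/q}\leq1/3,\qquad|\beta_{uu}|\leq24t\le 6/13.
\end{gathered}
\end{equation}

\noindent\emph{Proof of Proposition \ref{twoconv} in $\hp^n$.} Let $\mu=\mu_0e^{-(4m+54)t}$ and $c=c_0-\mu$, where $\mu_0>0$ is so small that $Q+\mu_0u^2<b_*$ on $\mm_0$. We set
\[
F=F_1-\beta(p-\bar p),\qquad F_1=\ep|B|^2-2u\sigma-b-cu^2.
\]
Then $F<0$ at $t=0$. Since $c(T)<0$ and $\beta$ is bounded, the proposition follows if $F$ stays negative. We compute at a first zero of $F$.

\medskip\noindent\emph{Step 1: the function $F_1$.} By \eqref{QB}, $F_1=\ep Q-2\zeta u\sigma-b-cu^2$. Lemmas \ref{evol}, \ref{codazzi} and \ref{kato} give
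\begin{align*}
\LL F_1\leq{}&\ep'|B|^2-4\KK(B-uP,\ep B-uP)+2b(|A|^2+\rr)\\
&+\delta'-c'u^2-12(m-3)\ep+G_1,
\end{align*}
where $G_1=-(28.25-40\zeta-2c)|\nb u|^2+8\zeta|\nb u|$. The inequality $\Phi(B-\alpha uP,B-\alpha uP)\geq0$ and \eqref{Phi1} imply
\[
\Phi(B-uP,\ep B-uP)\geq(1-\alpha^2\ep)\theta u^2-\omega u\big(3\sigma-\la B,\Theta\ra\big).
\]
The remaining part of $\KK(B-uP,\ep B-uP)$ is $m\ep|B|^2-m(1+\ep)u\sigma+2qu^2$. Put
\[
k=K+2\rr=2m(1+\ep)+15\omega-2b\in[0,4m+30].
\]
Since $|A|^2=qu^2+|B|^2-2u\sigma$, we obtain
\begin{equation}\label{F1}
\begin{split}
\LL F_1\leq{}&(\ep'-4m\ep+2b)|B|^2+2ku\sigma+6\omega u\la B,P-2\Theta\ra\\
&+\big[2q(b-4)-12(1-\alpha^2\ep)\theta-c'\big]u^2\\
&+\delta'+2\rr b-12(m-3)\ep+G_1.
\end{split}
\end{equation}

\noindent\emph{Step 2: the correction term.} Let $\Theta'=P^\perp\Theta+\Theta P^\perp$, so that $\la A^2,\Theta\ra=\theta u^2+u\la B,\Theta'\ra+\la B^2,\Theta\ra$. Lemma \ref{codazzi} and \eqref{betaeq} give
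\begin{equation}\label{F2}
\begin{split}
-\LL\big(\beta(p-\bar p)\big)={}&2\beta\la B^2,\Theta\ra+2\beta u\la B,\Theta'\ra+2\rr\beta(p-\bar p)\\
&+\big[2\beta(\theta-q\bar p)-(12-2j\beta)(p-\bar p)\big]u^2\\
&-\big[2\beta\bar p+(p-\bar p)u\beta_u\big]Q+G_2,
\end{split}
\end{equation}
where $G_2=(p-\bar p)\beta_{uu}|\nb u|^2+2\beta_u\la\nb u,\nb p\ra$.

\medskip\noindent\emph{Step 3: the gradient terms.} By Lemma \ref{codazzi}, $|\nb p|\leq2(|u|+|B|)$. So \eqref{betabd} gives
\[
G_2\leq\tfrac{12}{13}|\nb u|^2+\big(\tfrac{48}{13}+\tfrac43|B|\big)|\nb u|\leq|B|^2+1.4|\nb u|^2+3.7|\nb u|.
\]
As $c\le0.53$, it follows that
\[
G_1+G_2\leq|B|^2-(25.75-40\zeta)|\nb u|^2+(8\zeta+3.7)|\nb u|\leq|B|^2+1+16\zeta.
\]
In the last step we used that $4(25.75-40\zeta)(1+16\zeta)-(8\zeta+3.7)^2$ is concave, and positive at $\zeta=0$ and $\zeta=3/5$.

\medskip\noindent\emph{Step 4: the reaction terms.} We add \eqref{F1} and \eqref{F2} and insert the bound of Step 3. In the term $2ku\sigma$ we use $F=0$, that is,
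\[
2u\sigma=\ep|B|^2-b-cu^2-\beta(p-\bar p).
\]
The resulting terms fall into six groups.

(a) By Lemma \ref{quat} and $m\ep\geq6>b$, the terms quadratic in $B$ are at most
\[
\big[\ep'-2\zeta(m\ep-b)+15\omega\ep+4\beta+1\big]|B|^2\leq-\gamma|B|^2.
\]

(b) The terms linear in $B$ equal $6\omega u\la B,P-2\Theta+2s\Theta'\ra$, where $s=\beta/(6\omega)\in[0,1]$. Decompose $P-2\Theta$ into blocks with respect to $P$ and $P^\perp$. Adding $2s\Theta'$ multiplies these blocks by $1$, $1-s$ and $1-2s$, so it does not increase the norm. By Lemma \ref{quat}, these terms are at most
\[
6\sqrt{34}\,\omega|u||B|\leq\gamma|B|^2+\frac{306\,\omega^2}\gamma u^2.
\]

(c) Consider the two brackets multiplying $u^2$, without the term $-c'$. In their sum the coefficient of $\theta$ is $2\beta-12(1-\alpha^2\ep)\leq0$, so we may replace $\theta$ by $4-p$. This gives
\[
-2q\delta+12\Big(\bar p-\frac4{q+1}\Big)+12\alpha^2\ep(4-p)+2\beta(j-1)(p-2),
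\]
where we used $2q(b_*-4)=48q/(q+1)$. By \eqref{pbar} this is at most $-26\delta+\chi_0+48\alpha^2\ep$.

(d) The multiples of $\beta(p-\bar p)$ not counted so far give $-K\beta(p-\bar p)\leq20\beta\leq240tu^2$.

(e) Since $\beta\bar p\leq24/(q+1)=b_*-4$, we have
\[
Q=\zeta|B|^2+b+cu^2+\beta(p-\bar p)\geq-\mu u^2.
\]
The bracket multiplying $Q$ in \eqref{F2} lies in $[0,24]$. So this term and $-(c'+kc)u^2$ add up to at most $(24\mu-c'-kc)u^2\leq-\chi u^2$.

(f) The remaining terms are $\delta'+1+16\zeta-Kb-12(m-3)\ep$, which is negative by \eqref{const}.

By the definition of $\chi$, the sum of (a)--(e) is nonpositive. Hence $\LL F<0$, as required. \cvd

\subsection{The Cayley plane}

Here $m=15$, $q=13$, $d=7$ and $\rr=36$. No correction term is needed, but we use a different splitting of $A$. Let $n_0=|\mathring P|^2=26/15$ and write
\[
\mathring A=-v\mathring P+B_0,\qquad\la B_0,P\ra=0.
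\]
Then $\sigma=n_0(u-v)$ and $Q=n_0(v^2-u^2)+|B_0|^2$.

\begin{Lemma}\label{cayley}
Let $0\leq\phi\le104$. Let $\ep,b,c$ be continuous, piecewise smooth functions on $[t_0,T]$ such that $b\geq0$, $c(T)=0$, $\ep(t_0)=1$, and $0<\ep<1$ for $t>t_0$. Suppose that $Q<b+cu^2$ on $\mm_{t_0}$ and that, with $\zeta=1-\ep$,
\begin{align}
-\ep'&\geq\frac{192}{13}\Big(\frac{30(1+\ep)^2}{120-\phi}-\ep\Big)+\frac{\phi\ep}{n_0}+2b\zeta,\label{o1}\\
-b'&<(\phi/n_0-12-2b)b+224\ep,\label{o2}\\
c'&\geq26(b-4)-\phi-(60+\phi/n_0-2b)c,\label{o3}\\
n_0+c&\leq18.5\,\ep.\label{o4}
\end{align}
Then the conclusion of Proposition \ref{twoconv} holds.
\end{Lemma}

\proof Subtracting from $c$ a small positive multiple of $e^{-120t}$, we keep all the inequalities and obtain $c(T)<0$. Let
\begin{align*}
F&=n_0(v^2-u^2)+\ep|B_0|^2-b-cu^2\\
&=\ep|\mathring A|^2+\zeta n_0v^2-(n_0+c)u^2-b.
\end{align*}
Since $n_0(v^2-u^2)\geq-2u\sigma$, it suffices to show that $F$ stays negative. At a first zero, $P$ maximizes $v^2$. After reversing $\nu$ if necessary, we may assume that $e_1,\dots,e_m$ are eigenvectors for $\ld_1\leq\dots\leq\ld_m$ and that $P$ is spanned by $e_1,e_2$.

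For $a=1,2$ we have $\sum_{i>2}\pi_{ai}\geq d-2=5$ and $\pi_{ai}\leq1$. Define $x$ by
\[
v+x=\tfrac15(\ld_3+\dots+\ld_7)-\tfrac12(\ld_1+\ld_2).
\]
Then \eqref{Phi2} gives $\Phi(A,A)\geq10(v+x)^2$ and $-\Phi(A,P)\geq10(v+x)$. The number $x$ is the mean of five among thirteen diagonal entries of $B_0$ whose sum is zero, so $|B_0|^2\geq\frac{65}8x^2$. As $v\ge0$, we conclude that
\[
12\ep\Phi(A,A)-12\zeta v\Phi(A,P)\geq120(v+x)(v+\ep x)\geq\phi v^2-\gamma|B_0|^2,
\]
where now $\gamma\ge0$ denotes the first term on the right of \eqref{o1}.

By Lemma \ref{codazzi}, $|\nb\mathring A|^2\geq112+169(\frac3{17}-\frac1{15})|\nb u|^2\geq112+18.5|\nb u|^2$. Lemma \ref{evol} and \eqref{o4} therefore give, with left derivatives in time,
\begin{align*}
\LL F\leq{}&(\ep'+\gamma)|B_0|^2-60\big(n_0v^2+\ep|B_0|^2\big)-\phi v^2\\
&-224\ep-b'-c'u^2+2b(|A|^2+36).
\end{align*}
At a zero of $F$ we have $n_0v^2=(n_0+c)u^2+b-\ep|B_0|^2$ and $|A|^2=(13+c)u^2+b+\zeta|B_0|^2$. After this substitution, the coefficients of $|B_0|^2$ and $u^2$ are nonpositive by \eqref{o1} and \eqref{o3}. The constant term is negative by \eqref{o2}. \cvd

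\noindent\emph{Proof of Proposition \ref{twoconv} in $\op^2$.} If $T\leq0.009$, we take
\[
t_0=0,\qquad\phi=104,\qquad b=8,\qquad c=0,\qquad\ep'=-44-112\ep.
\]
Then $\ep>0.1$ on $[0,T]$. The right side of \eqref{o1} is convex in $\ep$, is less than $44$ at $\ep=0$, and equals $156$ at $\ep=1$. So \eqref{o1} holds, and the other hypotheses are immediate.

If $T>0.009$, we take
\[
t_0=\max\{0,T-0.02\},\qquad\phi=78,\qquad b=\tfrac12(7+9\ep),\qquad\ep'=-18-55\ep.
\]
With $s=t-t_0\le0.02$ we have $\ep=(73e^{-55s}-18)/55>0.1$. The right side of \eqref{o1} is at most $17.6+53.4\ep+1.6\ep^2$, and \eqref{o2} reads $81+247.5\ep<91+309.5\ep-40.5\ep^2$. So both conditions hold.

Let $\bar c$ solve $\bar c'=117\ep-91-89\bar c$, with $\bar c(t_0)=0$ if $t_0=0$ and $\bar c(t_0)=26/11$ otherwise. We set $c=\max\{\bar c,0\}$. If $t_0>0$, the condition on $\mm_{t_0}$ is $|A|^2<H^2/11+8$, which holds by Proposition \ref{iso}. Explicitly,
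\[
\bar c=\tfrac{117}{34}\ep-\tfrac{494}{1513}+\Big(\bar c(t_0)-\tfrac{117}{34}+\tfrac{494}{1513}\Big)e^{-89s}\leq3.45\ep-0.32,
\]
which gives \eqref{o4}. The same formula gives $\bar c<-0.06$ at $s=0.009$ when $\bar c(t_0)=0$, and $\bar c<-0.05$ at $s=0.02$ when $\bar c(t_0)=26/11$. Because $117\ep-91$ decreases, $\bar c$ stays negative once it becomes negative, and $117\ep<91$ from then on. Hence $c(T)=0$. Finally, \eqref{o3} holds because $26(b-4)-\phi=117\ep-91$ and $60+\phi/n_0-2b\geq89$. \cvd

\section{Cylindrical estimates}

Fix $\bar a$ with $a_*<\bar a<3/(m+2)$, and define
\[
W=\bar aH^2-|A|^2+b_*+1,\qquad Z=|A|^2-\frac{H^2}{m-1},\qquad Y=\frac{|\nb A|^2}W.
\]
In this section $C$ denotes constants depending only on $\mm_0$. By Proposition \ref{iso}, $W\geq1$ and $W$ is comparable to $1+|A|^2$. Lemmas \ref{evol} and \ref{codazzi} give $\kappa>0$ such that
\begin{equation}\label{WZ}
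\begin{split}
LW&\geq2|A|^2W+\kappa|\nb A|^2-CW,\\
LZ&\leq2|A|^2Z-\kappa|\nb A|^2+CW.
\end{split}
\end{equation}

\noindent\emph{Proof of Theorem \ref{gradient}.} Differentiating the equation for $A$ and commuting derivatives, we find $|L\nb A|\leq CW(|\nb A|+1)$. Together with \eqref{WZ}, this gives
\begin{equation}\label{Y}
LY\leq-\frac2W\Big(|\nb^2A|-\frac{|\nb A||\nb W|}W\Big)^2-\kappa Y^2+C(WY+1).
\end{equation}
Choose $\Lambda\geq1$ with $Y<\Lambda W$ on $\mm_0$. At a first point where $Y=\Lambda W$ we would have $0\leq L(Y-\Lambda W)\leq(C\Lambda-\kappa\Lambda^2)W^2$. This is impossible if $\Lambda$ is large, so $|\nb A|^2\leq\Lambda W^2$. \cvd

\begin{Lemma}\label{simons}
For every $\eta>0$ there is $c_\eta>0$ such that $|\nb^2A|^2\geq c_\eta W^3$ at all points where $Z\geq\eta W$ and $W\geq1/c_\eta$.
\end{Lemma}

\proof In a principal frame, the Ricci identity and the equations of Gauss and Codazzi give Simons' identity in the form
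\[
|\nb_i\nb_ih_{jj}-\nb_j\nb_jh_{ii}|=|\ld_i\ld_j(\ld_i-\ld_j)|+O(|A|).
\]
If the lemma fails, there is a sequence of points with $W\to\infty$, $H\ge0$ and $Z\geq\eta W$, along which the eigenvalues of $A/|A|$ converge to numbers satisfying $\hat\ld_i\hat\ld_j(\hat\ld_i-\hat\ld_j)=0$. So the nonzero $\hat\ld_i$ are all equal. By Propositions \ref{iso} and \ref{twoconv}, $\hat\ld_1+\hat\ld_2>0$, and thus at most one $\hat\ld_i$ vanishes. But then $\lim Z/|A|^2\leq0$, a contradiction. \cvd

\noindent\emph{Proof of Theorem \ref{main}.} The finiteness of $T$ and the last assertion are contained in Proposition \ref{iso}. Since $|\nb W|^2\leq CW|\nb A|^2$ and $Y\leq\Lambda W$, inequality \eqref{Y} implies
\[
LY\leq-\frac{|\nb^2A|^2}W+C_1(|\nb A|^2+1)
\]
for a constant $C_1$. Given $\eta\in(0,1)$, let $\delta=\min\{\eta/\Lambda,\kappa/C_1\}$ and consider
\[
\Psi=Z+\delta Y-2\eta W-MW^{1-s},\qquad0<s<1.
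\]
For large $M$ this function is negative on $\mm_0$. At a first zero we have $Z\geq\eta W$ and $MW^{1-s}\leq CW$. In particular $W\geq(M/C)^{1/s}$, so Lemma \ref{simons} applies if $M$ is large. By concavity and \eqref{WZ},
\[
LW^{1-s}\geq\big(2(1-s)|A|^2-C\big)W^{1-s}.
\]
At the first zero we therefore get
\[
0\leq(L-2|A|^2)\Psi\leq(Cs-\delta c_\eta)W^2+CW,
\]
with $C$ independent of $s$ and $M$. Choosing first $s$ small and then $M$ large, we reach a contradiction. Thus $Z\leq2\eta W+MW^{1-s}$ everywhere. As $\eta$ is arbitrary, Young's inequality gives \eqref{cyl0}. As in \cite{HS,PS2}, estimate \eqref{cyl} then follows from the identity
\[
(m-1)Z=\sum_{1<i<j}(\ld_i-\ld_j)^2+m\ld_1^2-2\ld_1H.
\]
\cvd

\section{Optimality of the constants}

We now prove Theorem \ref{sharp}. In most cases the classical homogeneous tubes suffice.

The tube of radius $r$ around $\kp^1\subset\kp^2$ has principal curvatures $2\cot2r$ and $-\tan r$, with multiplicities $d$ and $d+1$. It has $H>0$ for $\tan^2r<d/m$, and $Q\to m-d$ as $\tan^2r\to d/m$. The tube around $\cp^1\subset\cp^n$ has principal curvatures $\cot r$, $2\cot2r$ and $-\tan r$, with multiplicities $m-3$, $1$ and $2$. For it $Q=4+(3-9/q)\tan^2r$, which tends to $4$ as $r\to0$. When $H>0$, these tubes flow through thinner tubes and collapse onto their cores, which have dimension at least $2$.

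It remains to treat $\hp^n$, $n\geq3$, with $b>\hat b:=4(\rr-4)/(m-1)$. The example will be the boundary of a thin neighbourhood of a small $2$-disc. Its cross sections are slightly ellipsoidal, so that $Q$ only feels the average of the ambient curvature. It is also slightly thinner at the centre than on a surrounding circle, which prevents it from shrinking to a point.

\medskip\noindent\emph{Step 1: construction.} Fix a point $o$, one of the complex structures $J$ at $o$, and a $J$-invariant $2$-plane with orthonormal basis $e_1,e_2$. This plane is tangent to a totally geodesic sphere $\Sigma$ of curvature $4$. Near $o$ we use Fermi coordinates $(x,y)\in\mathbb R^2\times\mathbb R^{m-1}$, built from normal coordinates on $\Sigma$ and a radially parallel normal frame. Their Christoffel symbols vanish at $o$. The rotations $e^{sJ}$ extend to an isometric circle action, which in these coordinates is linear, and free away from $o$.

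Let $\rho=|y|$ be the distance from $\Sigma$. In this section $P$ is the projection onto the parallel transport of $T\Sigma$ along the normal geodesics. The Jacobi equation gives
\begin{equation}\label{hess}
\bar\nb^2\rho^2=2(\bar g-P)+O(\rho^2),\qquad\la\bar\nb^2\rho^2,P\ra=-2k(y)+O(\rho^3),
\end{equation}
where $k(y)=\sum_{a=1,2}\bar R(e_a,y,e_a,y)$ does not depend on $x$. This quadratic form has trace $2\rr-8$. Hence $k=\frac12\hat b\rho^2+k_0$ with $k_0$ trace-free.

Fix $\delta\in(0,1)$ with $\hat b+5\delta<b$. For small $r>0$ put $\ell=r^{3/4}$ and
\[
\varphi(x)=1+\delta|x|^2-\frac{|x|^4}{\ell^2},\qquad V=\rho^2+\tfrac12|x|^2k_0(y)-r^2\varphi(x).
\]
We let $\mm_0$ be the zero set of $V$ in a fixed small convex ball around $o$. Its slices are ellipsoids over the disc $\{\varphi>0\}$, and $d\varphi\ne0$ on the boundary of this disc. So $\mm_0$ is a smooth embedded sphere, invariant under the circle action. On it $|x|^2\leq2\ell$ and $\rho\leq2r$. The constants below do not depend on $r$.

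\medskip\noindent\emph{Step 2: the pinching.} Let $S=\bar\nb^2V-2(\bar g-P)$. On $\mm_0$, the first and second coordinate derivatives of $V-\rho^2$ are $O((r+|x|)^3)$ and $O((r+|x|)^2)$ respectively. So \eqref{hess} gives $|S|\leq C(r^2+|x|^2)$ and
\[
\la S,P\ra=-\hat b\rho^2-r^2\big(4\delta-16|x|^2/\ell^2\big)+O(r^3+|x|^4).
\]
With $N=|\bar\nb V|\geq(2-o(1))\rho$ we have $NA=2g-2P^\top+S^\top$. In particular $NH\geq2q-o(1)>0$. Put $s=|P\nu|^2\le1$, so that $|P^\top|^2=2-2s+s^2$. Since $(NH)^2/q\geq4NH-4q$,
\begin{align*}
N^2Q&\leq|NA-2g|^2-8\leq-4s-4\la S,P\ra+C\sqrt s\,|S|+|S|^2\\
&\leq-4\la S,P\ra+C|S|^2\leq4\hat b\rho^2+20r^2\big(\delta-|x|^2/\ell^2\big)
\end{align*}
for small $r$. In the last step we used $|x|^4\leq2r^{1/4}\,r^2|x|^2/\ell^2$. Where the last bracket is positive, $\rho=(1+o(1))r$. Therefore $Q\leq\hat b+5\delta+o(1)<b$ on $\mm_0$.

\medskip\noindent\emph{Step 3: the flow does not shrink to $o$.} Suppose that $\mm_t$ converges to $o$ along a sequence of times tending to $T$. The flow stays in the convex ball, and for an ambient function $U$ we have $LU=\partial_tU-\tr(\bar\nb^2U)^\top$. By \eqref{hess}, $L\rho^2\leq-2q+C\rho^2$, so the bound $\rho\leq2r$ persists. For suitable constants $C_0,C_1$ the function
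\[
\rho^2-r^2(1+C_0|x|^2)+2q(1-C_1r^2)t
\]
is then a subsolution which is nonpositive on $\mm_0$. It follows that $2qT\leq r^2(1+Cr^2)$.

We now show that a point other than $o$ stays enclosed up to time $T$. Choose $x_0$ with $|x_0|^2=\delta\ell^2/2$, so that $\varphi(x_0)=1+4\mu$ with $\mu=\delta^2r^{3/2}/16$. Define
\begin{gather*}
R^2=r^2(1+3\mu)-2q(1+\mu)t,\qquad\tau=\int_0^tR^{-2},\qquad\xi=\tfrac12|x_0|^2e^{-2\tau},\\
\psi=\exp\Big(\Lambda\tau+\frac{\sqrt{r^2+|x-x_0|^2}}r-\log^2r\Big),\\
U=\rho^2+\xi k_0(y)+R^2(\psi-1),
\end{gather*}
where $\Lambda$ is a constant to be chosen. On $[0,T]$ we have $R^2\geq\mu r^2$ and $\tau\leq C|\log r|$. Thus $U(x_0,0,t)<0$ if $r$ is small. On $\{U\leq0\}$ we have $\psi\leq1$, $|x-x_0|\leq r\log^2r$ and $\rho\leq2R$. At $t=0$ we find on this set
\[
V-U\leq r^2\big(-\mu+C\ell r\log^2r\big)<0.
\]
Hence $U>0$ on $\mm_0$, and $\mm_0$ encloses $(x_0,0)$.

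At a first zero of $U$ on $\mm_t$ we have $LU\leq0$, and $\bar\nb U=2y+O(R(\xi+\psi))$ is normal to $\mm_t$. Here $y$ stands for the vector $\rho\,\partial_\rho$, which satisfies $Py=0$. Since $\rho^2=R^2(1+O(\xi+\psi))$, we get
\[
\pm\nu=y/R+O(\xi+\psi),
\]
an estimate which is trivial unless $\psi$ is small. Using \eqref{hess}, $\tr k_0=0$, $\xi\leq\ell^2$, $|x|\le\ell$ and $R^2|\bar\nb^2\psi|\leq C\psi$, we compute
\begin{align*}
\tr(\bar\nb^2U)^\top&=2q-2\xi k_0(y)/R^2+O(r^2+\psi),\\
\partial_tU&=2q(1+\mu)(1-\psi)-2\xi k_0(y)/R^2+\Lambda\psi.
\end{align*}
Thus $LU\geq2q\mu+\Lambda\psi-C(r^2+\psi)$, with $C$ independent of $\Lambda$. For $\Lambda=C$ and small $r$ this is positive, a contradiction. So $U>0$ on $\mm_t$ for all $t<T$. The point $(x_0,0)$ then remains enclosed, and $\mm_t$ cannot converge to $o$.

\medskip\noindent\emph{Step 4: the type of the singularity.} We use the following theorem of White \cite{W}, see also \cite{HH}. For the flow of the mean convex boundary of a compact domain in a Riemannian manifold, every tangent flow at a singular point at the first singular time is a shrinking $\mathbb R^l\times\mathbb S^{m-l}$ of multiplicity one, and the rescalings converge smoothly. Let $X$ be such a singular point for our flow.

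If $l=0$, the connected hypersurface $\mm_t$ converges to $X$ along a sequence of times. Then $X$ is fixed by the circle action, so $X=o$, contrary to Step 3.

If $l=1$ and $X=o$, the axis of the cylinder is invariant under all $e^{sJ}$, which is impossible.

If $l=1$ and $X\neq o$, the cylinder is invariant under translations in the direction of the orbit of $X$, so this direction is its axis. For some $t$ close to $T$, the intersection of $\mm_t$ with a normal slice to the orbit then has a component $\mathbb S^{m-1}$. The orbit of this component is a compact hypersurface $\mathbb S^1\times\mathbb S^{m-1}$ contained in $\mm_t$, hence equal to $\mm_t$. But $\mm_t$ is a sphere.

Therefore $l\geq2$, and Theorem \ref{sharp} is proved. \cvd

\end{document}
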